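\documentclass{article}
\usepackage{amsmath,amssymb,mathrsfs}
\numberwithin{equation}{section}
\newcommand{\vecb}[1]{\boldsymbol{#1}}
\newcommand{\df}{\mathrm{d}}
\newcommand{\bxi}{\bar\xi}
\newcommand{\eq}[1]{eq.~\eqref{eq:#1}}

\title{Transverse momentum distributions with leading jets:\\ N$^3$LL at finite radius and power corrections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Jets with a Winner-Take-All axis replace the fragmentation function of semi-inclusive deep inelastic scattering by a calculable jet function. Its two-loop term, needed for N$^3$LL accuracy, has been available only when the jet radius $R$ is much larger than the measured angle $\theta$. We lift this restriction for the leading jet, whose entire radius dependence through two loops is one convergent tree-level integral. For anti-$k_T$ and Cambridge/Aachen this integral starts at order $\theta^4/R^4$. For $k_T$ it starts at order $\theta/R$, which corrects the quadratic estimate in the literature. We obtain both coefficients in closed form. We also sum the large-$R$ jet function to all orders at large $n_f$, including gluon decay and clustering. It has no linear renormalon, and we compute its quadratic one, which is the same for all three algorithms.
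\end{abstract}

\section{Motivation}

Mapping the motion of quarks inside the proton is a central goal of the Electron-Ion Collider. The transverse part of this motion is encoded in Transverse Momentum dependent Distributions (TMDs). In semi-inclusive deep inelastic scattering (SIDIS) the TMD of the proton is multiplied by a function that describes the final state, and any uncertainty on that function propagates to the extraction.

Gutierrez-Reyes, Scimemi, Waalewijn and Zoppi made this function perturbative by measuring a jet with the Winner-Take-All (WTA) axis~\cite{WTA}. They established factorization for any jet radius $R$~\cite{GSWZ1}, computed the jet function at one loop, and reached N$^3$LL by extracting its two-loop constant numerically for $R\gg\theta$, where $\theta$ is the measured angle~\cite{GSWZ2,GSWZ3}. The constant was later cross-checked and used in predictions matched to $\mathcal O(\alpha_s^2)$~\cite{Fang}, and WTA jet functions now also enter slicing calculations~\cite{Fu,Dong}. To our knowledge two approximations have never been quantified. First, the radius dependence is unknown at two loops, so N$^3$LL is incomplete for $\theta\sim R$. Second, the non-perturbative correction to the jet function has not been computed, and it is neglected even in recent phenomenology~\cite{Tan}. This is not obviously safe: the related jet function of the energy-energy correlator has a correction linear in the impact parameter~\cite{DMW,Jaarsma}.

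Here we address both points. We show that selecting the leading jet removes the radius dependence at one loop, and we derive it at two loops for any $\theta/R$, \eq{master}. We then evaluate its leading term at small $\theta/R$, eqs.~\eqref{eq:quartic} and~\eqref{eq:linear}. Finally, we find the first renormalon of the jet function, \eq{ambiguity}. We build on two known observations: a parton with more than half of the energy fixes the WTA axis~\cite{NSW}, and a jet with more than half of the energy is the leading one~\cite{NRS}. Our renormalon analysis extends that of Scimemi and Vladimirov for hadronic TMDs~\cite{SV} to a measurement that resolves the decay of the gluon.

\section{Framework}

We consider DIS in the Breit frame, where the struck quark has energy $E=Q/2$. As in ref.~\cite{GSWZ3}, the observable $\vecb q$ is the transverse momentum of the jet divided by its energy fraction $z$, and $\theta\simeq q_T/E\ll1$. Instead of summing over all jets above a cut on $z$, we keep the most energetic jet in the current hemisphere. At leading power this choice depends only on the collinear radiation, so the factorization analysis of refs.~\cite{GSWZ1,GSWZ2} applies unchanged:
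\begin{align}\label{eq:fact}
\frac{\df\sigma}{\df Q^2\,\df x\,\df\vecb q}=\sum_f H_f(Q^2,x,\mu)\int\!\frac{\df^2\vecb b}{(2\pi)^2}\,e^{-i\vecb b\cdot\vecb q}\,F_f(x,b,\mu,\zeta)\,J^{\rm lead}(b,ER,\mu,\zeta)\,.
\end{align}
The hard function is $H_f$ and the proton TMD is $F_f$. The jet function $J^{\rm lead}$ absorbs the square root of the soft factor and evolves like a TMD, in particular $\df\ln J^{\rm lead}/\df\ln\zeta=-\mathcal D$. The same function describes $e^+e^-\to$ dijet.

For $R\gg\theta$ all collinear partons end up in one jet. The jet function of refs.~\cite{GSWZ2,GSWZ3} then reduces to a function $\mathscr J$ that does not depend on $R$, with the quoted accuracy
\begin{align}\label{eq:largeR}
J(z,b,ER,\mu,\zeta)=\delta(1-z)\,\mathscr J(b,\mu,\zeta)\,\big[1+\mathcal O(\theta^2/R^2)\big]\,.
\end{align}
We take $\mathscr J$ through two loops as known~\cite{GSWZ2,Fang}, and expand in $a=\alpha_s/(4\pi)$.

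Let parton $i$ have energy fraction $z_i$ and transverse momentum $z_i\vecb q_i$ relative to the total collinear momentum. Then $\sum_i z_i\vecb q_i=0$, the opening angles are $\theta_{ij}=|\vecb q_i-\vecb q_j|/E$, and the invariants are $s_{ij}=z_iz_j|\vecb q_i-\vecb q_j|^2$. The jet function measures $\vecb q_i$ for the parton along the axis. At small angles the generalized $k_T$ algorithm~\cite{antikt} uses the distances
\begin{align}
d_{ij}=\min(z_i^{2p},z_j^{2p})\,\theta_{ij}^2/R^2\,,\qquad d_{iB}=z_i^{2p}\,,
\end{align}
with $p=-1,0,1$ for anti-$k_T$, Cambridge/Aachen (C/A) and $k_T$. It follows that two objects can merge only if $\theta_{ij}<R$, and that an object cannot be declared a jet while it has a neighbor within $R$. A merged pair points along its more energetic member.

If a parton or pseudojet has $z_i>1/2$, it wins every later merger and its jet is the leading one. The measurement is then the same for every $R$. This covers all one- and two-parton states, with virtual corrections of any order. Hence $J^{\rm lead}=\mathscr J$ exactly at one loop, and at two loops the difference comes only from tree-level states of three partons with
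\begin{align}\label{eq:central}
\tfrac12>z_1>z_2>z_3\,.
\end{align}

In this region any merger creates a pseudojet with $z>1/2$. The axis therefore lies along parton 2 if partons 2 and 3 merge first, and along parton 1 in every other case, including that of three separate jets. Let $\chi=1$ if $d_{23}$ is the smallest of the $d_{ij}$, and $\chi=0$ otherwise. In the large-$R$ limit parton 2 wins exactly when $\chi=1$.

At finite $R$ parton 2 can win only if $\theta_{23}<R$. Suppose this holds. If parton 1 has no neighbor within $R$, then 2 and 3 are the only pair that can merge, and they do. If it has one, no parton can be declared a jet and the smallest $d_{ij}$ decides. So parton 2 wins exactly when $\chi_R=1$, where
\begin{align}\label{eq:chiR}
\chi_R=\Theta(R-\theta_{23})\Big[\chi+(1-\chi)\,\Theta\big(\min(\theta_{12},\theta_{13})-R\big)\Big]\,.
\end{align}

\section{Predictions at finite radius}

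We identify the transverse plane with the complex plane and rotate so that $\vecb q_3-\vecb q_2=\rho>0$ and $\vecb q_1-\vecb q_2=\rho w$. Then $|\vecb q_i|=\rho\,\hat q_i$ and $s_{123}=\rho^2\hat s$, with
\begin{align}
\hat q_1&=|(1-z_1)w-z_3|\,,\qquad \hat q_2=|z_1w+z_3|\,,\nonumber\\
\hat s&=z_1z_2|w|^2+z_1z_3|w-1|^2+z_2z_3\,.
\end{align}
The probability of a triple-collinear splitting is $a^2\,\df\omega\,\df\rho^2/\rho^2$, where
\begin{align}
\df\omega=4z_1z_2z_3\,\df z_1\,\df z_2\,\frac{\df^2w}{\pi}\,\frac{\mathcal P}{\hat s^2}\,.
\end{align}
Here $\mathcal P$ is the sum of the four-dimensional quark splitting functions, eqs.~(29)--(34) of ref.~\cite{CG}. The sum runs over final states and over the six ways to assign their partons to our labels, with a factor $1/2$ for identical particles.

Call $a^2\Delta(\tau)$ the difference between the finite-$R$ and large-$R$ jet functions in momentum space, integrated up to $q_T=\tau ER$, so that $\tau=\theta/R$. The two measurements differ by $(\chi-\chi_R)\,[\Theta(q_T-\rho\hat q_1)-\Theta(q_T-\rho\hat q_2)]$. With $m=\min(|w|,|w-1|)$, \eq{chiR} gives
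\begin{align}
\chi-\chi_R=\chi\,\Theta(\rho-ER)-(1-\chi)\,\Theta(ER-\rho)\,\Theta(m\rho-ER)\,.
\end{align}
The integral over $\rho$ is elementary. Writing $\ln_+=\max(\ln,0)$ and $g(\tau)=\ln_+(\tau^2/\hat q_1^2)-\ln_+(\tau^2/\hat q_2^2)$, we obtain our main result,
\begin{align}\label{eq:master}
J^{\rm lead}(b,ER,\mu,\zeta)&=\mathscr J(b,\mu,\zeta)+a^2\!\int_0^\infty\!\df\tau\,\Delta'(\tau)\,J_0(\tau bER)+\mathcal O(a^3)\,,\nonumber\\
\Delta(\tau)&=\int\!\df\omega\,\Big\{\chi\,g(\tau)-(1-\chi)\,\Theta(m-1)\big[g(m\tau)-g(\tau)\big]\Big\}\,.
\end{align}
The integral runs over the region \eqref{eq:central} and $J_0$ is the Bessel function. The second term in braces is present only for $p<0$, where it is confined to $1<m<(z_1/z_2)^{-p}$.

This integral needs no regulator. The collinear limit $w\to\infty$ is removed because $g$ vanishes there, and the limit $w\to1$ is excluded by the step functions. The limit $w\to0$ is excluded for $p\le0$, while for $p>0$ it is cut off at $|w|=(z_3/z_2)^p$. Only parton 3 can be soft. In that case the allowed range of $z_1$ has width $z_3/2$, which cancels the soft pole and leaves at most integrable logarithms of $z_3$. The renormalization and soft factors act on $\Delta$ only at $\mathcal O(a^3)$.

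Since the evolution is independent of $R$, \eq{master} completes the ingredients for N$^3$LL at $\theta\sim R$ as well as at $\theta\ll R$. For $\theta\gg R$ it still holds at fixed order, but the region of large $w$ then builds up a factor $\ln\tau$ that should be resummed. We now evaluate $\Delta$ at small $\tau$.

\paragraph{Anti-$k_T$ and C/A.} For $p\le0$ we find
\begin{align}\label{eq:quartic}
\Delta(\tau)=-\frac{\tau^4}{32(1-p)}\Big(\frac{579}{2}C_F^2+108\,C_FC_A+15\,C_FT_Fn_f\Big)+\mathcal O(\tau^5)\,.
\end{align}
The high power has a geometric origin. Both terms of \eq{master} require $m>1$, so the side $23$ is the shortest of the triangle and the angle at vertex 1 is at most $60^\circ$. Projecting $\vecb q_1=z_2(\vecb q_1-\vecb q_2)+z_3(\vecb q_1-\vecb q_3)$ on the bisector of that angle gives $\hat q_1>\sqrt3\,m/4$. The logarithms containing $\hat q_1$ thus vanish for $\tau<\sqrt3/4$. For parton 2,
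\begin{align}
\hat q_2\ge(z_1-z_3)|w|+z_3(|w|-1)\,.
\end{align}
Both terms on the right are positive, so only a neighborhood of size $\tau$ of the point $z_i=1/3$, $w=-1$ contributes. There the partons have equal energies and are equally spaced on a line, and $\mathcal P$ is regular. The neighborhood has volume $\mathcal O(\tau^4)$. In the second term of \eq{master} we also have $g(m\tau)-g(\tau)=\mathcal O(\tau)$, so that term is $\mathcal O(\tau^5)$.

For the first term we set $\alpha=z_1-z_2$, $\beta=z_2-z_3$ and $\sigma=z_1w+z_3$. At leading order $\hat s=2/3$ and $\df\omega=\mathcal P_0\,\df\alpha\,\df\beta\,\df^2\sigma/\pi$, with $\mathcal P_0$ the value of $\mathcal P$ at the symmetric point. Since $|w|\simeq1-3(\alpha+\beta+{\rm Re}\,\sigma)$, the condition $\chi=1$, namely $|w|>(z_2/z_1)^p$, becomes $(1-p)\alpha+\beta<-{\rm Re}\,\sigma$. Integrating over $\alpha,\beta>0$ leaves
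\begin{align}\label{eq:vol}
\Delta\simeq-\frac{\mathcal P_0}{2(1-p)}\int_{{\rm Re}\,\sigma<0}\!\frac{\df^2\sigma}{\pi}\,({\rm Re}\,\sigma)^2\ln_+\frac{\tau^2}{|\sigma|^2}=-\frac{\mathcal P_0\,\tau^4}{32(1-p)}\,.
\end{align}

To evaluate $\mathcal P_0$ we use the parton labels of ref.~\cite{CG} and define $\eta_{ij}=s_{123}/s_{ij}$ and $T=(s_{23}-s_{13})^2/s_{12}^2$. The $\eta_{ij}$ are a permutation of $(6,6,\frac32)$. Summing over the six assignments gives $\sum T=36$ and, for two distinct ratios $\eta$ and $\eta'$, $\sum\eta=27$, $\sum\eta\eta'=108$ and $\sum\eta/\eta'=\frac{21}2$. The symmetry factors cancel the explicit symmetrizations in ref.~\cite{CG}. At $z_i=1/3$ its eqs.~(29), (31), (33) and (34) then reduce to
\begin{align}
C_FT_Fn_f:&\quad\textstyle\sum\big(\frac43\eta_{12}-\frac12T-\frac12\big)=15\,,\nonumber\\
C_F\big(C_F-\tfrac12C_A\big):&\quad\textstyle\sum\big(2\frac{\eta_{12}}{\eta_{23}}+\frac23\eta_{12}-\frac5{12}\eta_{12}\eta_{13}\big)=-6\,,\nonumber\\
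C_F^2:&\quad\textstyle\sum\big(\frac53\eta_{13}\eta_{23}+\frac{14}3\eta_{13}-\frac{\eta_{13}}{\eta_{23}}\big)=\frac{591}2\,,\\
C_FC_A:&\quad\textstyle\sum\big(\frac{T+1}4+\frac{11}4\eta_{12}\eta_{13}-\frac56\eta_{13}\eta_{23}-2\eta_{12}-\frac{13}6\eta_{13}\big)=105\,.\nonumber
\end{align}
Adding these four lines and inserting them in \eq{vol} gives \eq{quartic}. For anti-$k_T$ with $n_f=5$ and $\alpha_s=0.2$, the leading correction is $a^2\Delta\simeq-0.004\,(\theta/R)^4$.

\paragraph{The $k_T$ algorithm.} For $p=1$ the behavior is very different:
\begin{align}\label{eq:linear}
\Delta(\tau)&=-\frac{160}{\pi}\Big[3G-4\,{\rm Cl}_2\Big(\frac{3\pi}4\Big)\Big]C_F^2\,\tau+\mathcal O(\tau^2\ln\tau)\nonumber\\
&\simeq-33.2\,C_F^2\,\tau\,,
\end{align}
where $G$ is Catalan's constant and ${\rm Cl}_2$ is the Clausen function. The $k_T$ algorithm can attach a soft gluon to one of two nearly equal prongs before these merge, and so change the winner. A finite radius prevents this when the gluon lies outside the jet.

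Now $\chi=1$ means $|w-1|>1$ and $|w|>z_3/z_2$. At fixed $z_3$, the function $g$ is supported on two discs of area $\mathcal O(\tau^2)$ where the integrand is regular. For $\tau\ll z_3\ll1$ the discs lie at $|w|\simeq2z_3$ and contribute $\mathcal O(\tau^2\,\df z_3/z_3^2)$. The integral is therefore dominated by $z_3\sim|w|\sim\tau$. Corrections of relative order $z_3$ or $|w|$ to the integrand give the error term in \eq{linear}.

In this region $s_{12}\ll s_{123}$ and $z_1\simeq z_2\simeq\frac12$, so the splitting factorizes. A soft gluon is emitted by the total color charge, with kernel $2C_F/z_3$. The hard splitting $q\to qg$ has kernel $\frac52C_F$ and two assignments of labels. A soft quark is suppressed by a further power of $z_3$. Thus
\begin{align}
\frac{\mathcal P}{\hat s^2}\simeq\frac{40\,C_F^2}{z_3^2|w|^2}\,,\qquad \df\omega\simeq20\,C_F^2\,\df z_3\,\frac{\df^2w}{\pi|w|^2}\,,
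\end{align}
where we have integrated $z_1$ over its range of width $z_3/2$.

We substitute $w=-2z_3e^{i\phi}/t$. The condition $\chi=1$ becomes $0<t<1$ and $|\phi|<\pi/2$, while $\hat q_{1,2}=z_3A_\pm/t$ with $A_\pm=|e^{i\phi}\pm t|$. Using $\int_0^\infty\df z_3\ln_+(c^2/z_3^2)=2c$, we get
\begin{align}
\Delta&\simeq\frac{80}{\pi}C_F^2\,\tau\int_0^{\pi/2}\!\df\phi\int_0^1\!\df t\,\Big(\frac1{A_+}-\frac1{A_-}\Big)\nonumber\\
&=-\frac{160}{\pi}C_F^2\,\tau\int_0^{\pi/4}\!\df\varphi\,\ln\frac{1+1/\sin\varphi}{1+1/\cos\varphi}\,.
\end{align}
The integrals $\int_0^{\pi/4}\df\varphi\ln\cot\varphi=G$ and $\int_0^\gamma\df\varphi\ln(1+\cos\varphi)=2\,{\rm Cl}_2(\pi-\gamma)-\gamma\ln2$ then yield \eq{linear}.

The same term is present for inclusive jets with a fixed cut on $z$. In the region above, the hard jet passes the cut and the soft one fails it. Any other difference from the leading jet requires two energetic jets, one of them balanced to within $q_T$ by a third parton, which costs a factor $\tau^2$. The error estimate in \eq{largeR} therefore fails for the $k_T$ algorithm at two loops. This does not affect the default anti-$k_T$ predictions of refs.~\cite{GSWZ2,GSWZ3}.

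\section{Non-perturbative corrections}

We now turn to the large-$R$ function $\mathscr J$, for any $|p|\le1$. We sum the terms $C_Fa^{n+1}n_f^n$ for all $n$, trade $-\frac43T_Fn_f$ for $\beta_0$ as usual~\cite{Beneke}, and write
\begin{align}
\ln\mathscr J=\frac1{\beta_0}\int_0^\infty\!\df u\,e^{-u/(\beta_0a)}B(u)\,,\qquad\beta_0a=\frac1{\ln(\mu^2/\Lambda^2)}\,.
\end{align}
A singularity of $B$ at $u>0$ signals a correction of order $(b\Lambda)^{2u}$. We will show that the only singularity in $0<{\rm Re}\,u<2$ is a double pole at $u=1$. The ambiguity it produces, defined as the imaginary part of the Borel integral, is
\begin{align}\label{eq:ambiguity}
\delta\ln\mathscr J&=\pm\frac{\pi C_F}{2\beta_0}\,e^{5/3}\,b^2\Lambda^2\ln\frac{\zeta}{\zeta_*}\,,\nonumber\\
\zeta_*&=\Lambda^2\exp\Big(\frac{23}{12}-\frac94\ln2+3\ln^22\Big)\simeq6.04\,\Lambda^2\,,
\end{align}
independently of $p$.

At $q_T>0$ the only contribution is the emission of a dressed gluon that decays to a quark pair of invariant mass $\lambda$. The decay must be kept, because the measurement is not inclusive~\cite{NS}. Summing the chain of quark loops replaces the lowest-order spectral weight $\frac43T_Fn_fa^2\,\df\lambda^2/\lambda^2$ by the Borel weight~\cite{Beneke}
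\begin{align}
-\frac{\sin\pi u}{\pi}\Big(\frac{e^{5/3}\mu^2}{\lambda^2}\Big)^{\!u}\,\frac{\df\lambda^2}{\lambda^2}\,.
\end{align}
This holds for $-1<{\rm Re}\,u<0$, and analytic continuation to $u=0$ recovers the massless gluon.

Let the primary quark, labelled $0$, have fraction $\xi=1-\bxi$ and transverse momentum $-\vecb k$. The members of the pair have fractions $z_\pm=\bxi(1\pm v)/2$ with $0<v<1$. We write $y=\lambda^2/k^2$ and $r=\sqrt{(1-v)/(1+v)}$, and call $\phi$ the azimuth of the decay relative to $\vecb k$. In units of $k$, the three candidate axes are at
\begin{align}
\hat q_0=\frac1\xi\,,\qquad\hat q_+=\frac{|1+r\sqrt y\,e^{i\phi}|}{\bxi}\,,\qquad\hat q_-=\frac{|1-\sqrt y\,e^{i\phi}/r|}{\bxi}\,.
\end{align}
In eq.~(29) of ref.~\cite{CG} we insert $s_{12}=k^2y$, $s_{123}=k^2(1+\xi y)/(\xi\bxi)$ and $t_{12,3}=k^2[(1+\xi)vy-2\sqrt{(1-v^2)y}\cos\phi]/\bxi$. The emission rate that multiplies the spectral weight is then
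\begin{align}
&2C_F\,\df\xi\,\frac{\df k^2}{k^2}\,\frac{\langle N\rangle}{\bxi(1+\xi y)^2}\,,\qquad\langle\,\cdot\,\rangle=\frac34\int_0^1\!\df v\int_0^{2\pi}\!\frac{\df\phi}{2\pi}\,(\,\cdot\,)\,,\nonumber\\
&N=(1+\xi^2)(1+v^2)-2\xi(1-v^2)\cos2\phi\nonumber\\
&\qquad+4\xi(1+\xi)v\sqrt{(1-v^2)y}\,\cos\phi+4\xi^2(1-v^2)y\,.
\end{align}

Setting $q_T=k\hat q_W$, where $W$ is the winner, turns the $k$ integral into a factor $\hat q_W^{2u}(q_T^2)^{-1-u}$. Under the Fourier transform, $(q_T^2)^{-1-u}$ becomes $(b^2/4)^u\,\Gamma(-u)/\Gamma(1+u)$. We add and subtract the value $\hat q_W=1/\max(\xi,\bxi)$, which is exact for $\xi>1/2$. For that value the decay and mass integrals follow from
\begin{align}
\frac{\langle N\rangle}{\bxi(1+\xi y)^2}&=\frac{2\xi/\bxi}{1+\xi y}+\frac{\bxi}{(1+\xi y)^2}\,,\nonumber\\
-\frac{\sin\pi u}{\pi}\int_0^\infty\!\frac{\df y\;y^{-1-u}}{(1+\xi y)^n}&=\frac{\xi^u\,\Gamma(n+u)}{\Gamma(n)\,\Gamma(1+u)}\,.
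\end{align}
For $\xi\to1$ the primary quark always wins, so the soft subtraction is that of a hadronic TMD, eq.~(3.10) of ref.~\cite{SV}. It turns $2/\bxi$ into a plus distribution and adds $\ln(\zeta b^2/4)+\gamma_E-\psi(-u)$ at the endpoint. Altogether,
\begin{align}\label{eq:Borel}
B(u)&=2C_F\Big(\frac{e^{5/3}\mu^2b^2}{4}\Big)^{\!u}\frac{\Gamma(-u)}{\Gamma(1+u)}\Big[\ln\frac{\zeta b^2}{4}+\gamma_E-\psi(-u)+I(u)+K(u)\Big]+\dots\,,\nonumber\\
I(u)&=\int_0^1\!\df\xi\,\bigg\{\frac{\xi^u}{\max(\xi,\bxi)^{2u}}\Big[\frac{2\xi}{\bxi}+(1+u)\bxi\Big]-\frac2{\bxi}\bigg\}\,,\\
K(u)&=-\frac{\sin\pi u}{\pi}\int_0^\infty\!\df y\,\frac{f(y,u)}{y^{1+u}}\,,\qquad f=\int_0^{1/2}\!\df\xi\,\frac{\big\langle N\,(\hat q_W^{2u}-\bxi^{-2u})\big\rangle}{\bxi(1+\xi y)^2}\,.\nonumber
\end{align}
The dots stand for the $b$-independent $\overline{\rm MS}$ subtraction, which cancels the poles at $u=0$ and has no other singularity~\cite{SV}.

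As a check, we expand at $u=0$, where $I=-\frac32+(3\ln2-\frac54)u+\mathcal O(u^2)$ and $K=\mathcal O(u^2)$. At $\mu^2=\zeta=4e^{-2\gamma_E}/b^2$, \eq{Borel} gives
\begin{align}
\frac{\partial\ln\mathscr J}{\partial\ln b^2}=3C_Fa+C_FT_Fn_f\Big(-10+8\ln2+\frac{4\pi^2}9\Big)a^2+\dots\,,
\end{align}
in agreement with the two-loop jet function~\cite{GSWZ2,Dong}.

The function $I$ is analytic for ${\rm Re}\,u>-1$, since $\max(\xi,\bxi)\ge1/2$. This is where WTA differs from energy weighting, which would replace $\max(\xi,\bxi)^{-2u}$ by $\xi^{1-2u}+\bxi^{1-2u}$ and produce the known pole at $u=1/2$.

It remains to study $K$ for ${\rm Re}\,u\ge0$. Large $y$ is harmless. Among three partons the winner has a fraction of at least $1/4$, which implies $\hat q_W^2\le C(1+y)$ for some constant $C$. Since also $|N|\le C(1+\xi y)$, the integrand at $y>1$ is bounded by a multiple of $1/[y(1+\xi y)]$. This is integrable in $y$ and $\xi$.

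At small $y$ we first show that clustering affects $f$ only at $\mathcal O(y^2)$. For $\xi<1/2$, the winner is the parton $+$ unless all three fractions are below $1/2$ and the primary quark takes part in the first merger. In units of $k$, the separation of the pair is $\sqrt{y/(z_+z_-)}$ with $z_+>1/4$, so it is below $1$ if $z_->4y$. The primary quark is then farther than $1/(\xi\bxi)-1$ from both members of the pair. This exceeds both $2$ and $1/(2\xi)$. The energy weights in $\sqrt{d_{ij}}$ can favor a merger with the primary quark by at most a factor $2$ for $-1\le p\le0$, and at most $1/(2\xi)$ for $0<p\le1$. Hence the pair merges first. A different winner thus requires $z_-\le4y$ and $\frac12-z_-<\xi<\frac12$. This region has area $\mathcal O(y^2)$ and the integrand is bounded on it.

We may therefore set $\hat q_W=\hat q_+$ up to $\mathcal O(y^2)$. The expansion in $\sqrt y$ converges uniformly near $y=0$ because $r\le1$, and its odd powers vanish upon averaging over $\phi$. So $f=c(u)\,y+\mathcal O(y^2)$ with $c$ analytic. The resulting pole $c(u)/(1-u)$ is cancelled by $\sin\pi u$. It follows that $K$ is analytic for $0\le{\rm Re}\,u<2$, with $K(1)=-c(1)$. In particular $B$ is regular at $u=1/2$ and $u=3/2$.

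At $u=1$ we have $\hat q_+^2-\bxi^{-2}=(2r\sqrt y\cos\phi+r^2y)/\bxi^2$, which gives
\begin{align}
c(1)&=\frac34\int_0^{1/2}\!\frac{\df\xi}{\bxi^3}\int_0^1\!\df v\,\Big[(1+\xi^2)(1+v^2)\frac{1-v}{1+v}+4\xi(1+\xi)v(1-v)\Big]\nonumber\\
&=\frac34\Big[(1+\ln2)\Big(4\ln2-\frac73\Big)+\frac23\ln2\Big]=3\ln^22+\frac74(\ln2-1)\,.
\end{align}
The regions $\xi>1/2$ and $\xi<1/2$ contribute $2\ln2-1$ and $2\ln2-2$ to $I(1)$, so $I(1)=4\ln2-3$. Expanding \eq{Borel} in $\varepsilon=1-u$, the logarithms of $b$ cancel in the singular terms:
\begin{align}
e^{-u/(\beta_0a)}B=-\frac{C_F}2e^{5/3}b^2\Lambda^2\bigg[\frac1{\varepsilon^2}+\frac1\varepsilon\Big(\ln\frac{\zeta}{\Lambda^2}-\frac23+I(1)-c(1)\Big)\bigg]+\mathcal O(1)\,.
\end{align}
Multiplying the residue by $\pi/\beta_0$ gives \eq{ambiguity}.

The coefficient of $\ln\zeta$ in \eq{ambiguity} equals the known ambiguity of the kernel $\mathcal D$~\cite{SV}, as evolution requires. The whole leading ambiguity of the jet function is thus generated by rapidity evolution from the fixed scale $\zeta_*$. Under the customary assumption that power corrections follow the form of the renormalon, a term $g_Kb^2$ in $\mathcal D$ multiplies $\mathscr J$ by $\exp[-g_Kb^2\ln(\zeta/\zeta_*)]$, and the jet needs no parameter of its own at this order.

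\section{Outlook}

Measuring the leading jet extends N$^3$LL accuracy from $R\gg\theta$ to $R\sim\theta$ at the cost of a single tree-level integral. Our results favor anti-$k_T$ or C/A over $k_T$, both for the extraction of TMDs and for slicing, where a linear correction slows the convergence in the cutoff. They also support the expectation that WTA jets are less sensitive to hadronization than energy-weighted observables.

Several questions remain open. We have evaluated \eq{master} only at small $\theta/R$, and the two-loop constant of $\mathscr J$ is still a numerical input. The quartic suppression is a two-loop statement: terms of order $\alpha_s^3\theta^2/R^2$ are not excluded, in the jet function or in its convolution with the perturbative tail of $F_f$. Finally, the absence of a linear renormalon is established only at leading order in the large-$n_f$ expansion. Jets with several hard prongs could generate a linear term suppressed by powers of $\alpha_s(1/b)$, and deciding this requires going beyond a single dressed gluon.

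\end{document}
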